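\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\om}{\operatorname{om}}
\newcommand{\bom}{\operatorname{bom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rH}{\widetilde{H}}

\begin{document}

\title[Forbidden subgraphs, induced matchings and regularity]{Forbidden induced subgraphs, induced matchings, and Castelnuovo-Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


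\begin{abstract}
A matching $a_1b_1,\ldots,a_kb_k$ of a graph $G$ is a \emph{bipartite ordered matching} if $\{a_1,\ldots,a_k\}$ and $\{b_1,\ldots,b_k\}$ are independent sets and $a_i$ is adjacent to $b_j$ only when $i\leq j$. We prove that, over every field, the Castelnuovo-Mumford regularity $\reg(G)$ is at most the largest size of such a matching. Hence every graph of large regularity contains a large induced matching or a large induced half graph. We also construct bipartite graphs with induced matching number $\im(G)=2$ and arbitrarily large regularity. These results lead to two complete classifications. The regularity of $H$-free graphs is bounded by a function of the induced matching number if and only if $H$ is bipartite and $2K_2$-free, and then the function can be taken to be a polynomial. If an arbitrary set of induced cycles is forbidden instead, such a function exists if and only if the set contains $C_4$, or contains both $C_3$ and $C_6$.
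\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine when forbidding an induced subgraph, or a set of induced cycles, makes the induced matching number of a graph control its Castelnuovo-Mumford regularity. The main ingredient is a new upper bound on the regularity, valid for all graphs.

Let $G=(V,E)$ be a finite simple graph, and let $R$ be the polynomial ring over a field $\Bbbk$ with a variable $x_v$ for each $v\in V$. The \emph{edge ideal} $I(G)\subseteq R$ is generated by the monomials $x_ux_v$ with $uv\in E$, and we write $\reg(G)$ for the regularity of $R/I(G)$. By Hochster's formula, $\reg(G)$ measures the highest degree in which the independence complex of an induced subgraph of $G$ has homology. The simplest source of such homology is an induced matching, whose independence complex is a sphere. This gives Katzman's inequality $\im(G)\leq\reg(G)$ \cite{Ka}, where $\im(G)$ is the induced matching number.

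Much of the work on the regularity of graphs concerns converses to this inequality. Equality holds for chordal graphs \cite{HVT}, for weakly chordal graphs \cite{Wo}, and for bipartite graphs that are well-covered \cite{Ku} or sequentially Cohen-Macaulay \cite{VT}. B\i y\i ko\u{g}lu and Civan proved it for $(C_4,C_5)$-free vertex-decomposable graphs \cite{BC1}, and later showed that $\reg(G)\leq 2\im(G)$ for claw-free graphs \cite{BC2}. Graphs with $\im(G)=1$ have bounded regularity once a claw \cite{Ne}, a larger star or a cricket \cite{Ba} is forbidden. On the other hand, Constantinescu, Kahle and Varbaro \cite{CKV1} deduced from the work of Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} that there are graphs with $\im(G)=1$ and arbitrarily large regularity. Let us call a class of graphs \emph{$\im$-bounded} if there is a function $\varphi$ such that $\reg(G)\leq\varphi(\im(G))$ for every $G$ in the class. The results above lead to the following question: which forbidden induced subgraphs make a class $\im$-bounded?

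We answer it for a single graph and for an arbitrary set of cycles. The class of $H$-free graphs is $\im$-bounded if and only if $H$ is bipartite and $2K_2$-free, and in that case $\varphi$ can be taken to be a polynomial (Theorem~\ref{thm:H}). A class defined by forbidding induced cycles is $\im$-bounded if and only if $C_4$ is forbidden, or both $C_3$ and $C_6$ are (Theorem~\ref{thm:cycles}). Neither answer depends on the field.

Section~2 contains the upper bound. Constantinescu and Varbaro \cite{CV} showed that $\reg(G)$ is at most the size of a largest ordered matching of $G$; see also \cite{JSSY}. Only one side of an ordered matching has to be independent, and their bound can be arbitrarily large for graphs of regularity one. We prove that \emph{both} sides may be required to be independent (Theorem~\ref{thm:bom}). Instead of the usual induction on vertices, the proof works in the right-angled Coxeter group of $G$.

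In Section~3, we construct bipartite graphs with induced matching number two and arbitrarily large regularity (Theorem~\ref{thm:bip}). Bipartite graphs with $\im(G)=2$ and $\reg(G)=3$ appear in \cite{FG}, but we know of no earlier proof that bipartite graphs fail to be $\im$-bounded. The two classifications are proved in Section~4.

\subsection{Preliminaries}
We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of a vertex $v$, and $G[U]$ for the subgraph induced on $U\subseteq V$. We put $G-U:=G[V\setminus U]$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The cycle on $n$ vertices is $C_n$, the disjoint union of $m$ edges is $mK_2$, and $\im(G)$ is the largest $m$ for which $mK_2$ is an induced subgraph of $G$. The \emph{independence complex} $\IE(G)$ has the independent sets of $G$ as its faces. Homology is taken with coefficients in $\Bbbk$, which is an arbitrary field throughout.

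We use the following known facts. They are Hochster's formula, a lemma of \cite{DHS}, a theorem of Kalai and Meshulam \cite{KM}, and the fold lemma of \cite{En}.

\begin{lemma}\label{lem:known}
Let $G$ be a graph.
\begin{itemize}
\item[(i)] $\reg(G)$ is the largest $k$ such that $\rH_{k-1}(\IE(G[U]))\neq 0$ for some $U\subseteq V$.
\item[(ii)] $\reg(G)\leq\max\{\reg(G-v),\ \reg(G-N_G[v])+1\}$ for every $v\in V$.
\item[(iii)] If $G_1$ and $G_2$ are subgraphs of $G$ with $E(G)=E(G_1)\cup E(G_2)$, then $\reg(G)\leq\reg(G_1)+\reg(G_2)$.
\item[(iv)] If $u\neq v$ and $N_G(u)\subseteq N_G(v)$, then $\IE(G)\simeq\IE(G-v)$.
\end{itemize}
\end{lemma}

For a poset $Q$, let $C(Q)$ be the chain complex of its order complex. It is spanned by the sequences $(q_0,\ldots,q_k)$ with $q_0\leq\cdots\leq q_k$, where a sequence with a repeated entry is zero. An order-preserving map $f$ induces a chain map $f_*$. If $f\colon Q\to Q$ is order-preserving and $f(q)\leq q$ for all $q$, then the prism operator
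\[
T(q_0,\ldots,q_k):=\sum_{i=0}^k(-1)^i\,(f(q_0),\ldots,f(q_i),q_i,\ldots,q_k)
\]
satisfies
\begin{equation}\label{eq:prism}
\partial T+T\partial=\mathrm{id}-f_*.
\end{equation}

Let $\sigma=(v_1,\ldots,v_k)$ be an ordered set, and let $c$ be an order-preserving map from the subsets of $\sigma$ to $Q$. The \emph{cube} of $c$ is the chain
\[
\langle c\rangle:=\sum_{\pi\in S_k}\sgn(\pi)\,\bigl(c(\emptyset),\,c(\{v_{\pi(1)}\}),\,c(\{v_{\pi(1)},v_{\pi(2)}\}),\ldots,c(\sigma)\bigr).
\]
In its boundary, the terms that omit an inner entry cancel in pairs. Therefore
\begin{equation}\label{eq:cube}
\partial\langle c\rangle=\sum_{j=1}^k(-1)^{j-1}\bigl(\langle c_j^+\rangle-\langle c_j^-\rangle\bigr),
\end{equation}
where $c_j^+(\gamma):=c(\gamma\cup\{v_j\})$ and $c_j^-(\gamma):=c(\gamma)$ for $\gamma\subseteq\sigma\setminus v_j$.

Finally, let $F(\Delta)$ be the poset of faces of a simplicial complex $\Delta$, including the empty face. Its order complex is the cone over the barycentric subdivision of $\Delta$. Hence sending an oriented face $\sigma$ to the cube of the inclusion $2^\sigma\to F(\Delta)$ induces an isomorphism
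\begin{equation}\label{eq:sd}
\rH_{k-1}(\Delta)\;\cong\;H_k\bigl(C(F(\Delta))/C(F(\Delta)\setminus\{\emptyset\})\bigr).
\end{equation}

\section{Bipartite ordered matchings and regularity}

We begin with the matchings that appear in our bound.

\begin{definition}
A matching $a_1b_1,\ldots,a_kb_k$ of $G$ is \emph{ordered} if $\{a_1,\ldots,a_k\}$ is independent and $a_ib_j\in E$ implies $i\leq j$. We call it a \emph{bipartite ordered matching} if, in addition, $\{b_1,\ldots,b_k\}$ is independent. The largest sizes of such matchings are denoted by $\om(G)$ and $\bom(G)$ respectively.
\end{definition}

Clearly $\im(G)\leq\bom(G)\leq\om(G)$. The last two numbers can be far apart. If $G$ is obtained from the complete graph $K_n$, $n\geq 2$, by attaching a pendant edge at each vertex, then $\om(G)=n$ while $\bom(G)=2$.

Let $W$ be the right-angled Coxeter group with generating set $V$ and relations $v^2=1$ for $v\in V$ and $uv=vu$ for \emph{non-adjacent} $u,v\in V$. We write $|g|$ for the word length of $g\in W$, and we give $W$ the weak order: $h\leq g$ if $|g|=|h|+|h^{-1}g|$. For an independent set $\gamma$, let $w_\gamma$ be the product of its elements.

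The \emph{heap} $P(g)$ is a poset whose elements are labeled by vertices of $G$. To define it, take a reduced word $v_1\cdots v_m$ for $g$, give the position $i$ the label $v_i$, and take the transitive closure of the relations $i\prec j$ for $i<j$ with $v_iv_j\in E$. Any two reduced words for $g$ differ by interchanges of consecutive commuting letters, so $P(g)$ does not depend on the word. We need the following standard properties; see \cite{St} and \cite{Da}.
\begin{itemize}
\item[(W1)] If $q$ covers $p$ in $P(g)$, then their labels are adjacent in $G$. The labels of an antichain of $P(g)$ are distinct and form an independent set.
\item[(W2)] The interval $\{h\colon h\leq g\}$ is isomorphic to the poset of order ideals of $P(g)$, and $P(h)$ is the ideal corresponding to $h$.
\item[(W3)] If $\sigma$ is an independent set, then every left coset of the subgroup $\{w_\gamma\colon\gamma\subseteq\sigma\}$ has a unique shortest element $g$, and $|gw_\gamma|=|g|+|\gamma|$ for all $\gamma\subseteq\sigma$.
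\end{itemize}
An element $g$ as in (W3) will be called \emph{$\sigma$-minimal}. For such an element, the map $\gamma\mapsto gw_\gamma$ is order-preserving.

For $g\in W$, let $f(g)\leq g$ be the element whose heap is obtained from $P(g)$ by deleting all the maximal elements. If $I\subseteq J$ are order ideals, then a non-maximal element of $I$ is non-maximal in $J$. Hence $f\colon W\to W$ is order-preserving. Moreover, (W1) gives
\begin{equation}\label{eq:length}
|f(g)|\geq|g|-|V|.
\end{equation}
The key observation is that $f$ flattens every cube of $W$ to dimension at most $\bom(G)$.

\begin{lemma}\label{lem:flat}
Let $\sigma$ be an independent set, let $g$ be $\sigma$-minimal, and let $\gamma_0\subset\gamma_1\subset\cdots\subset\gamma_k\subseteq\sigma$. If the elements $f(gw_{\gamma_0}),\ldots,f(gw_{\gamma_k})$ are distinct, then $k\leq\bom(G)$.
\end{lemma}
\begin{proof}
Let $P:=P(gw_\sigma)$, and let $I_0\subset\cdots\subset I_k$ be the ideals of $P$ corresponding to the elements $gw_{\gamma_j}$. Since $\sigma$ is independent, every element of $P\setminus I_0$ is maximal in $P$.

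By assumption, for each $1\leq j\leq k$ there is an element $p_j$ that is a non-maximal element of $I_j$ but is not a non-maximal element of $I_{j-1}$. These $k$ elements are distinct. As $p_j$ is not maximal in $P$, it lies in $I_0\subseteq I_{j-1}$. It is therefore maximal in $I_{j-1}$, and so in $I_0$. Choose $q_j\in I_j$ covering $p_j$. Then $q_j\in I_j\setminus I_{j-1}$, so $q_1,\ldots,q_k$ are distinct maximal elements of $P$.

Let $a_j$ and $b_j$ be the labels of $p_j$ and $q_j$. Both $\{p_1,\ldots,p_k\}$ and $\{q_1,\ldots,q_k\}$ are antichains. By (W1), the sets $\{a_1,\ldots,a_k\}$ and $\{b_1,\ldots,b_k\}$ are independent of size $k$, and $a_jb_j\in E$ for every $j$. The two sets are disjoint, because every $a_j$ has a neighbor in the second one. Finally, let $j<i$. Then $p_i\in I_0$ and $q_j\notin I_0$ are distinct maximal elements of $I_{i-1}$, so $a_ib_j\notin E$. Thus $a_1b_1,\ldots,a_kb_k$ is a bipartite ordered matching.
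\end{proof}

To prove the bound, we reflect a given cycle of $\IE(G)$ throughout a large ball in $W$ and then apply $f$.

\begin{theorem}\label{thm:bom}
For every graph $G$ and every field, $\reg(G)\leq\bom(G)$.
\end{theorem}
\begin{proof}
The number $\bom$ does not increase on passing to an induced subgraph. By Lemma~\ref{lem:known}(i), it suffices to show that $\rH_{k-1}(\IE(G))=0$ for $k>\bom(G)$. Let $z$ be a reduced $(k-1)$-cycle of $\IE(G)$. We regard $z$ as an alternating function on the ordered independent sets of size $k$. Then for every ordered independent set $\rho$ of size $k-1$,
\begin{equation}\label{eq:cycle}
\sum_v z(v,\rho)=0,
\end{equation}
where $v$ ranges over the vertices outside $\rho$ for which $\rho\cup\{v\}$ is independent.

For an ordered independent set $\sigma$ and a $\sigma$-minimal element $g$, let $[g;\sigma]\in C(W)$ be the cube of the map $\gamma\mapsto gw_\gamma$. Put $n:=|V|$ and
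\[
Z:=\sum_{\sigma}\;\sum_{\substack{g\ \sigma\text{-minimal}\\ |g|\leq n}}(-1)^{|g|}\,z(\sigma)\,[g;\sigma].
\]
Here $\sigma$ ranges over the independent sets of size $k$, each taken with one ordering. The choice of orderings does not affect $Z$.

We first claim that $\partial Z$ involves only elements of length greater than $n$. By \eqref{eq:cube}, it is a combination of cubes $[h;\rho]$ with $|\rho|=k-1$ and $h$ a $\rho$-minimal element. Fix such a pair with $|h|\leq n$, and let $\sigma=(v,\rho)$ be independent. Let $g$ be the $\sigma$-minimal element in the coset of $h$. Since $h$ is $\rho$-minimal, (W3) shows that either $h=g$, or $h=gv$ and $|g|=|h|-1$. In both cases $|g|\leq n$. The cube $[h;\rho]$ occurs in $\partial[g;\sigma]$ with sign $-1$ in the first case and with sign $+1$ in the second. In either case, the contribution of $\sigma$ to the coefficient of $[h;\rho]$ in $\partial Z$ is $-(-1)^{|h|}z(v,\rho)$. These contributions add up to zero by \eqref{eq:cycle}, which proves the claim.

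Next, $f_*Z=0$. Indeed, since $k>\bom(G)$, Lemma~\ref{lem:flat} shows that $f$ sends every sequence occurring in $Z$ to a sequence with a repeated entry. By \eqref{eq:prism}, we obtain
\[
Z=\partial TZ+T\partial Z.
\]
By the claim and \eqref{eq:length}, the chain $T\partial Z$ does not involve the identity of $W$. Hence $Z$ is a boundary in $C(W)/C(W\setminus\{1\})$. In this quotient, $Z$ equals $\sum_\sigma z(\sigma)[1;\sigma]$.

Let $\mu(g)$ be the set of labels of the minimal elements of $P(g)$. By (W1) and (W2), this defines an order-preserving map $\mu\colon W\to F(\IE(G))$, and $\mu(g)=\emptyset$ only for $g=1$. Furthermore, $\mu(w_\gamma)=\gamma$ for every independent set $\gamma$. Thus $\mu_*$ sends the class of $\sum_\sigma z(\sigma)[1;\sigma]$ to the class that corresponds to $z$ under \eqref{eq:sd}. The former class is zero, so $z$ is a boundary.
\end{proof}

\begin{remark}
The relation between regularity and the cohomological dimension of right-angled Coxeter groups is due to Constantinescu, Kahle and Varbaro \cite{CKV2}. The chain $Z$ is a truncation of the alternating cycle familiar from Davis's computation of the compactly supported cohomology of the complex of a Coxeter group \cite{Da}. The map $f$ is one step of the Cartier-Foata normal form \cite{CF}, or of a normal cube path \cite{NiR}. What is new here is Lemma~\ref{lem:flat} and its use.
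\end{remark}

The \emph{half graph} $H_t$ has the vertices $a_1,\ldots,a_t,b_1,\ldots,b_t$ and the edges $a_ib_j$ with $i\leq j$. Its regularity is one. Nevertheless, half graphs cannot be avoided when the regularity is much larger than the induced matching number.

\begin{corollary}\label{cor:half}
If $\reg(G)\geq\binom{s+t-2}{t-1}$, where $s,t\geq 1$, then $G$ contains $sK_2$ or $H_t$ as an induced subgraph. In particular, every $H_t$-free graph satisfies
\[
\reg(G)<\binom{\im(G)+t-1}{t-1}.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:bom}, there is a bipartite ordered matching $a_1b_1,\ldots,a_kb_k$ with $k=\reg(G)$. Let $\Gamma$ be the graph on $\{1,\ldots,k\}$ in which $i<j$ are adjacent when $a_ib_j\in E$. By the Erd\H{o}s-Szekeres bound on Ramsey numbers, $\Gamma$ has an independent set of size $s$ or a clique of size $t$. The corresponding edges of the matching induce $sK_2$ or $H_t$.
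\end{proof}

For particular forbidden subgraphs, one can do better than Ramsey's theorem.

\begin{corollary}\label{cor:star}
If $G$ is $K_{1,t}$-free, where $t\geq 2$, then $\reg(G)\leq(t-1)\im(G)$.
\end{corollary}
\begin{proof}
In the graph $\Gamma$ above, every $i$ has at most $t-2$ neighbors larger than $i$. Repeatedly choosing the smallest remaining vertex and discarding its neighbors gives an independent set of size at least $k/(t-1)$.
\end{proof}

The case $t=3$ of Corollary~\ref{cor:star} is the bound of \cite{BC2} for claw-free graphs, and the case $\im(G)=1$ is due to Banerjee \cite{Ba}.

\section{Bipartite graphs of large regularity}

In this section, we describe an operation on bipartite graphs that raises the degree of a homology class and keeps the induced matching number at most two.

\begin{definition}
Let $V$ be a finite set with $|V|\geq 2$. A \emph{$V$-colored pseudomanifold} is a finite simplicial complex $Y$, with its vertices colored by the elements of $V$ and a sign $\varepsilon(y)=\pm1$ attached to each facet $y$, such that
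\begin{itemize}
\item[(i)] every facet has exactly one vertex of each color,
\item[(ii)] every face of codimension one lies in exactly two facets, and these have opposite signs.
\end{itemize}
\end{definition}

The simplest example is the boundary of the cross-polytope on $V\times\{\pm1\}$. Its facets are the graphs of the functions $V\to\{\pm1\}$, and $\varepsilon$ is the product of the values. Deeper examples come from the orientable $6$-large pseudomanifolds of Januszkiewicz and \'Swi\k{a}tkowski. These are developments of simplices of finite groups, so they are colored by the vertices of the simplex. The sign of a facet compares its orientation with a fixed ordering of the colors.

\begin{theorem}[{\cite[Section 19]{JS}}]\label{thm:JS}
For every finite set $V$ with $|V|\geq 2$, there is a $V$-colored pseudomanifold that is the clique complex of a $(C_4,C_5)$-free graph.
\end{theorem}

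The signed sum of the facets of such a complex is a nonzero homology class of degree $|V|-1$. The complement of its graph is $(2K_2,C_5)$-free, and every cycle of length at least six contains an induced $2K_2$. This gives the following.

\begin{corollary}[\cite{CKV1}]\label{cor:gapfree}
For every $r\geq 2$, there is a graph $G_r$ with $\im(G_r)=1$ and $\reg(G_r)\geq r$ over every field, all of whose induced cycles have length $3$ or $4$.
\end{corollary}

Now let $B$ be a bipartite graph with nonempty sides $V$ and $U$, taken in this order. We write $\Delta(B)$ for the complex of those subsets of $V$ that are disjoint from $N_B(u)$ for some $u\in U$. The next lemma is known; see \cite{NR}.

\begin{lemma}\label{lem:susp}
$\rH_{i+1}(\IE(B))\cong\rH_i(\Delta(B))$ for all $i$.
\end{lemma}
\begin{proof}
Let $K$ be the union of the closed stars in $\IE(B)$ of the vertices in $U$. Every intersection of these stars is a cone, so $K$ is contractible. The complex $\IE(B)$ is the union of $K$ and the simplex on $V$, and these meet in $\Delta(B)$. The Mayer-Vietoris sequence gives the result.
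\end{proof}

\begin{definition}
Let $Y$ be a $V$-colored pseudomanifold. Let $V'$ be the set of facets of $Y$, and let $U'$ be the set of those faces of $Y$ whose set of colors equals $N_B(u)$ for some $u\in U$. We define $B^Y$ to be the bipartite graph whose sides are disjoint copies of $V'$ and $U'$, and in which $y\in V'$ is adjacent to $\tau\in U'$ if and only if $\tau\not\subseteq y$.
\end{definition}

\begin{remark}
When $Y$ is the boundary of a cross-polytope, this is a graph version of Danzer's cubical construction $2^{\mathcal K}$ \cite{Dan}. Iterating a reflection construction in order to raise the degree of homology is also the idea behind \cite{Os} and \cite{CKV2}.
\end{remark}

\begin{lemma}\label{lem:raise}
If $k\geq 1$ and $\rH_{k-1}(\Delta(B))\neq 0$, then $\rH_k(\Delta(B^Y))\neq 0$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of faces of $Y$ that contain a member of $U'$, ordered by reverse inclusion. Equivalently, a face lies in $Q$ when its missing colors form a face of $\Delta(B)$. The minimal elements of $Q$ are the facets of $Y$, so the order complex of $Q$ is covered by the order complexes of the posets $Q_y:=\{\rho\in Q\colon\rho\subseteq y\}$ for $y\in V'$. For a nonempty set $S$ of facets, $\bigcap_{y\in S}Q_y$ is nonempty exactly when $S\in\Delta(B^Y)$, and it then has the least element $\bigcap_{y\in S}y$. By the nerve lemma, the order complex of $Q$ is homotopy equivalent to $\Delta(B^Y)$.

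For a face $\rho$ and a set $\gamma$ of colors, let $\rho-\gamma$ be obtained from $\rho$ by deleting the vertices with colors in $\gamma$. If $\sigma$ is an ordered set of colors of $\rho$ with $\rho-\sigma\in Q$, let $[\rho;\sigma]\in C(Q)$ be the cube of the map $\gamma\mapsto\rho-\gamma$. Take a reduced $(k-1)$-cycle $z$ of $\Delta(B)$ that is not a boundary, and put
\[
Z:=\sum_{y\in V'}\varepsilon(y)\sum_\sigma z(\sigma)\,[y;\sigma].
\]
By \eqref{eq:cube}, the boundary of $Z$ consists of terms $[y;\sigma\setminus v]$ and $[y-\{v\};\sigma\setminus v]$. The former cancel because $z$ is a cycle. The latter cancel because $y-\{v\}$ lies in exactly two facets, of opposite signs. Hence $Z$ is a cycle.

Fix a facet $y$. The map $\gamma\mapsto y-\gamma$ is an isomorphism $F(\Delta(B))\to Q_y$, and every chain of $Q$ containing $y$ lies in $Q_y$. Thus the image of $Z$ in $C(Q)/C(Q\setminus\{y\})$ corresponds to $\pm z$ under \eqref{eq:sd}. It follows that $Z$ is not a boundary.
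\end{proof}

\begin{lemma}\label{lem:keep}
Suppose that $\im(B)\leq 2$.
\begin{itemize}
\item[(i)] $\im(B^Y)\leq 2$.
\item[(ii)] If $B$ is $C_8$-free and the graph of $Y$ is $C_4$-free, then $B^Y$ is $C_8$-free.
\end{itemize}
\end{lemma}
\begin{proof}
For each face $\tau_i\in U'$ below, we fix $u_i\in U$ such that $N_B(u_i)$ is the set of colors of $\tau_i$.

(i) Suppose that $y_1\tau_1,y_2\tau_2,y_3\tau_3$ is an induced matching of $B^Y$, so that $\tau_i\subseteq y_j$ if and only if $i\neq j$. Choose $x_j\in\tau_j\setminus y_j$, and let $v_j$ be its color. Then $v_j\in N_B(u_j)$. Let $\{i,j,l\}=\{1,2,3\}$. Since $\tau_i\subseteq y_j$, we have $x_j\notin\tau_i$. The facet $y_l$ contains $\tau_i\cup\{x_j\}$ and has only one vertex of color $v_j$, so $v_j\notin N_B(u_i)$. Hence $u_1v_1,u_2v_2,u_3v_3$ is an induced matching of $B$, a contradiction.

(ii) Suppose that $B^Y$ has an induced $C_8$. We may name its vertices $y_j$ and $\tau_j$, with indices modulo $4$, so that $y_j$ contains $\tau_j$ and $\tau_{j+1}$ but neither $\tau_{j+2}$ nor $\tau_{j+3}$. If $\tau_1\cup\tau_3$ and $\tau_2\cup\tau_4$ each contained two non-adjacent vertices, then these four vertices would induce a $C_4$ in the graph of $Y$. By symmetry, we may assume that $\tau_1\cup\tau_3$ is a clique.

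Then $\tau_1\cup\tau_2\cup\tau_3$ is a clique, so its vertices have distinct colors. The facets $y_2$ and $y_1$ show that $\tau_1\not\subseteq\tau_2\cup\tau_3$ and $\tau_3\not\subseteq\tau_1\cup\tau_2$. If we also had $\tau_2\not\subseteq\tau_1\cup\tau_3$, then each of $u_1,u_2,u_3$ would have a neighbor not adjacent to the other two, contrary to $\im(B)\leq 2$. Therefore $\tau_2\subseteq\tau_1\cup\tau_3$, and likewise $\tau_4\subseteq\tau_1\cup\tau_3$.

For each $j$, let $e$ be the even index among $j+2$ and $j+3$, and choose $x_j\in\tau_e\setminus y_j$. This vertex lies in $\tau_1\cup\tau_3$ but not in $\tau_j\cup\tau_{j+1}$, so it lies in both $\tau_{j+2}$ and $\tau_{j+3}$. The colors on $\tau_1\cup\tau_3$ are distinct, so the color $v_j$ of $x_j$ is adjacent to $u_i$ if and only if $i\in\{j+2,j+3\}$. The vertices $u_i$ and $v_j$ therefore induce a $C_8$ in $B$, a contradiction.
\end{proof}

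A bipartite $2K_2$-free graph is called a \emph{chain graph}. Up to isolated vertices, these are the Ferrers graphs. Their complements are chordal, so their regularity is at most one by Fr\"oberg's theorem \cite{Fr}. The value two in the next theorem is thus the smallest possible.

\begin{theorem}\label{thm:bip}
For every $r\geq 2$, there is a bipartite graph $B_r$ with $\im(B_r)=2$ and $\reg(B_r)\geq r$ over every field. It can be chosen so that all its induced cycles have length $4$ or $6$.
\end{theorem}
\begin{proof}
Let $B_2:=2K_2$, so that $\Delta(B_2)$ consists of two points. Put $B_{r+1}:=B_r^Y$, where $Y$ is any pseudomanifold colored by the first side of $B_r$. Lemma~\ref{lem:raise} gives $\rH_{r-2}(\Delta(B_r))\neq 0$, so $\reg(B_r)\geq r$ by Lemma~\ref{lem:susp}. We have $\im(B_r)\leq 2$ by Lemma~\ref{lem:keep}(i), and equality holds because $B_r$ is not a chain graph.

Every cycle of length at least nine contains an induced $3K_2$, so the induced cycles of $B_r$ have length $4$, $6$ or $8$. If each $Y$ is chosen as in Theorem~\ref{thm:JS}, then Lemma~\ref{lem:keep}(ii) excludes length $8$.
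\end{proof}

Note that the first assertion of Theorem~\ref{thm:bip} needs only cross-polytopes, and does not depend on Theorem~\ref{thm:JS}.

\section{Forbidden subgraphs and $\im$-bounded classes}

We can now classify the $\im$-bounded classes defined by one forbidden induced subgraph.

\begin{theorem}\label{thm:H}
Let $H$ be a graph on $t\geq 1$ vertices. Over any field, the following are equivalent:
\begin{itemize}
\item[(1)] $H$ is bipartite and $2K_2$-free,
\item[(2)] $\reg(G)<\binom{\im(G)+t-1}{t-1}$ for every $H$-free graph $G$,
\item[(3)] the class of $H$-free graphs is $\im$-bounded,
\item[(4)] the $H$-free graphs $G$ with $\im(G)\leq 2$ have bounded regularity.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (1), and let $X$ and $X'$ be the sides of $H$. Since $H$ is $2K_2$-free, the neighborhoods of the vertices in $X$ are linearly ordered by inclusion. List $X$ in order of decreasing neighborhoods. Insert each vertex of $X'$ after its last neighbor and before the next vertex of $X$, or at the start if it has no neighbor. In the resulting list, $x\in X$ is adjacent to $x'\in X'$ exactly when $x$ precedes $x'$. Send the vertex in position $i$ to $a_i$ if it lies in $X$, and to $b_i$ otherwise. This embeds $H$ as an induced subgraph of $H_t$. Every $H$-free graph is therefore $H_t$-free, and (2) follows from Corollary~\ref{cor:half}.

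The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are clear. Finally, suppose that (1) fails. If $H$ is not bipartite, then the graphs $B_r$ of Theorem~\ref{thm:bip} are $H$-free. If $H$ contains an induced $2K_2$, then the graphs $G_r$ of Corollary~\ref{cor:gapfree} are $H$-free. In both cases (4) fails.
\end{proof}

In (2), one may replace $t$ by the least integer for which $H$ is an induced subgraph of $H_t$. For instance, the vertices $a_1,a_2,b_2,b_3$ induce a $C_4$ in $H_3$. This shows what remains of the equality $\reg(G)=\im(G)$ for $(C_4,C_5)$-free vertex-decomposable graphs \cite{BC1} when only the hypothesis on $C_4$ is kept.

\begin{corollary}\label{cor:C4}
If $G$ is $C_4$-free, then $\reg(G)\leq\frac12\im(G)(\im(G)+3)$.
\end{corollary}

By Theorem~\ref{thm:H}, forbidding any other single cycle gives no bound at all. There is, however, a pair of cycles that works although neither of them works alone.

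\begin{proposition}\label{prop:C6}
The class of $(C_3,C_6)$-free graphs is $\im$-bounded.
\end{proposition}
\begin{proof}
Define $\psi(0):=0$ and $\psi(m):=6\psi(m-1)+6$. We first prove, by induction on $m$, that a $C_6$-free bipartite graph $B$ with $\im(B)\leq m$ has $\reg(B)\leq\psi(m)$. The case $m=0$ is trivial, so let $m\geq 1$ and put $s:=\psi(m-1)$. Write $N$ for $N_B$. For subsets $A$ and $C$ of the first and second sides of $B$, put $r(A,C):=\reg(B[A\cup C])$. By Lemma~\ref{lem:known}, this function is monotone and subadditive in each variable. If $xy$ is an edge with $x$ on the first side, then $B-(N[x]\cup N[y])$ has induced matching number less than $m$. Hence
\begin{equation}\label{eq:small}
r(A\setminus N(y),\,C\setminus N(x))\leq s.
\end{equation}

Following \cite{BC2}, call a pair $(A,C)$ with $r(A,C)\geq 1$ \emph{prime} if the deletion of any vertex lowers $r$. In the graph induced by a prime pair, deleting a closed neighborhood lowers the regularity by at most one, by Lemma~\ref{lem:known}(ii). Also, no neighborhood in this graph is contained in that of another vertex, by Lemma~\ref{lem:known}(i) and (iv).

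We claim that if $r(A,C)=k>2s+2$, then there are non-adjacent vertices $x\in A$ and $y\in C$ such that
\[
r(A\cap N(y),\,C\cap N(x))\geq k-2s-2.
\]
We may assume that $(A,C)$ is prime. Take an edge $x_0y$ with $x_0\in A$ and $y\in C$. Then $r(A,C\setminus N(x_0))\geq k-1$, so \eqref{eq:small} gives $r(A\cap N(y),C\setminus N(x_0))\geq k-s-1$. Choose a prime pair $(A',C')$ with $A'\subseteq A\cap N(y)$, $C'\subseteq C\setminus N(x_0)$ and $r(A',C')\geq k-s-1$, and pick $y'\in C'$. Then $y'\neq y$ and $r(A'\setminus N(y'),C')\geq k-s-2$. Since $(A,C)$ is prime, some $x\in A$ is adjacent to $y'$ and not to $y$. Applying \eqref{eq:small} to the edge $xy'$, we obtain $r(A'\setminus N(y'),C'\cap N(x))\geq k-2s-2$. This proves the claim.

If $\reg(B)>6s+6$, we can apply the claim three times, each time to the pair produced by the previous step. This gives vertices $x_1,x_2,x_3$ and $y_1,y_2,y_3$ such that $x_i$ is adjacent to $y_j$ if and only if $i\neq j$. They induce a $C_6$, which is impossible. The induction is complete.

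Now let $G$ be $(C_3,C_6)$-free, and take an induced matching of size $m=\im(G)$. The open neighborhoods of its $2m$ vertices are independent sets, since $G$ has no triangle. The vertices outside these neighborhoods form an independent set as well, since the matching is maximum. Hence $G$ has a proper coloring with $2m+1$ colors. Any two color classes induce a $C_6$-free bipartite graph with induced matching number at most $m$. By Lemma~\ref{lem:known}(iii), we get $\reg(G)\leq\binom{2m+1}{2}\psi(m)$.
\end{proof}

\begin{theorem}\label{thm:cycles}
Let $L$ be a finite or infinite set of integers, each at least $3$. Over any field, the class of graphs having no induced cycle with length in $L$ is $\im$-bounded if and only if $4\in L$ or $\{3,6\}\subseteq L$.
\end{theorem}
\begin{proof}
The condition is sufficient by Corollary~\ref{cor:C4} and Proposition~\ref{prop:C6}. If it fails, then $L$ is disjoint from $\{3,4\}$ or from $\{4,6\}$. The class then contains all the graphs $G_r$ of Corollary~\ref{cor:gapfree}, or all the graphs $B_r$ of Theorem~\ref{thm:bip}.
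\end{proof}

\section{Conclusion}
Theorem~\ref{thm:H} leaves only two possibilities for $H$-free graphs. Either the regularity lies between $\im(G)$ and a fixed polynomial in $\im(G)$ in every characteristic, or it is unbounded already when $\im(G)\leq 2$. We have not determined the true rate of growth in the first case. It is linear when $H$ is a star, by Corollary~\ref{cor:star}.

\begin{problem}
Given a chain graph $H$, is there a constant $c$ such that $\reg(G)\leq c\cdot\im(G)$ for all $H$-free graphs $G$? Is this so for $H=C_4$?
\end{problem}

For a general family $\F$ of forbidden induced subgraphs, our results give a necessary condition and a sufficient one. If the class of $\F$-free graphs is $\im$-bounded, then $\F$ contains a bipartite graph and a $2K_2$-free graph. If one member of $\F$ has both properties, then the class is $\im$-bounded. By Theorem~\ref{thm:cycles}, the family $\{C_3,C_8\}$ shows that the first condition is not sufficient, and $\{C_3,C_6\}$ shows that the second is not necessary.

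\begin{problem}
For which finite families $\F$ is the class of $\F$-free graphs $\im$-bounded?
\end{problem}

\end{document}
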